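\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TT}{\mathbb T}

\title[Fejes T\'oth's sum-of-distances problem]{Fejes T\'oth's Sum-of-Distances Problem and the Reuleaux Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be the largest sum of the pairwise distances of $n$ points in the plane with diameter at most one. Fejes T\'oth asked for $S_n$ in 1959. We determine it up to an additive constant: for every $n$,
\[
 \tfrac12M_*n^2-\tfrac\pi2\le S_n\le\tfrac12M_*n^2,
\]
where $M_*=0.667\ldots$ is the largest mean distance of a probability measure on the Reuleaux triangle of width one. The main step is that the Reuleaux triangle maximizes the distance energy among all planar sets of given diameter. We saturate the difference body, reduce to Reuleaux polygons, and move two vertices and the measure simultaneously. For a locally optimal polygon with five or more vertices, the second-order conditions force the optimal probability measure to have total mass less than one.
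\end{abstract}

\maketitle

\section{Introduction}

Let
\[
 S_n=\max\Bigl\{\sum_{i<j}|z_i-z_j|:\ z_1,\ldots,z_n\in\mathbb R^2,\ |z_i-z_j|\le1\Bigr\}.
\]
The problem of finding $S_n$ is due to Fejes T\'oth \cite{FT}. Its continuous form concerns the \emph{distance energy}
\[
 I(\mu)=\iint|z-z'|\,d\mu(z)\,d\mu(z'),\qquad M(K)=\max_\mu I(\mu),
\]
where $\mu$ ranges over the probability measures on a compact set $K$. Which planar set of diameter one has the largest $M(K)$? The disk gives $2/\pi$ and the vertices of an equilateral triangle give $2/3$. Neither is optimal.

For squared distances the vertices of the triangle are optimal \cite{Wit}. Pillichshammer \cite{Pil03} proved this for all exponents at least $1.0758\ldots$ and gave upper bounds for the exponents down to one. For exponent one, small values of $n$ are treated in \cite{Pil01,Aud}, the cases $n=6,7$ by global optimization. The quantity $M(K)$ is also the Riesz capacity of exponent $-1$. This exponent lies in the symmetry-breaking range of Clark and Laugesen \cite{CL}, where the maximizing shapes were left open. The Reuleaux triangle has long been a candidate in the related problem on rendezvous numbers \cite{MN,CMY,Wolf}, and Finch \cite{Finch} has recently studied its distance energy. To our knowledge, its optimality had not been proved, and $\lim S_n/n^2$ had not been identified.

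We prove that the Reuleaux triangle is optimal. Our sign-code description follows the work of Guo and Luo \cite{GL} on Reinhardt's perimeter problem. They describe a polygon by its difference body and a closed sign code, and they exclude configurations by a two-sided, closure-preserving motion of two vertices and by quantitative stationarity estimates, steps that resemble ours. Three difficulties arise here:
\begin{enumerate}[label=(\roman*)]
\item the number of switches of the code is unbounded, so codes cannot be enumerated;
\item the measure is unknown and may charge arcs as well as vertices; and
\item moving the vertices is not enough, since the regular pentagon is optimal for five equal weights.
\end{enumerate}

The motion we use is Blaschke's classical deformation of a Reuleaux polygon \cite{Bla}. Henrot and Lucardesi \cite{HL} used its first variation, on polygons with a bounded number of sides, for the Cheeger constant. Bogosel \cite{Bog} used its second variation for the area.

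\paragraph{Contributions.}
The proof has four new parts.
\begin{enumerate}[label=(\alph*)]
\item A pointwise inequality bounds the density of the optimal measure on the arcs of any Reuleaux polygon.
\item A joint second variation in the shape and the measure shows that every vertex of a local maximizer carries mass.
\item The same variation bounds the mass of a pair of vertices at distance one by their angles.
\item A geometric lemma splits all vertices but one into pairs to which that bound applies.
\end{enumerate}

\paragraph{Verification.}
The argument uses no computer calculation. Decimal constants in the proofs are exact rationals. The elementary estimates behind (c) are written out in Appendix~\ref{app}.

\section{Main theorems and numerical identification}

All Reuleaux polygons below have width one. Let $\TT$ be the Reuleaux triangle and put $M_*=M(\TT)$.

\begin{theorem}[Distance energy]\label{thm:energy}
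Every compact set $K\subset\mathbb R^2$ of diameter at most one satisfies $M(K)\le M_*$. Moreover,
\[
 0.6673<M_*<0.6679.
\]
\end{theorem}

\begin{theorem}[Sums of distances]\label{thm:sum}
For every $n\ge2$,
\[
 \tfrac12M_*n^2-\tfrac\pi2\le S_n\le\tfrac12M_*n^2.
\]
\end{theorem}

Both follow from a local statement.

\begin{theorem}[Local maximizers]\label{thm:local}
If $k\ge5$, no Reuleaux $k$-gon is a local maximizer of $M$ among Reuleaux $k$-gons in the Hausdorff metric. In particular, $\TT$ is the only Reuleaux polygon with $M=M_*$.
\end{theorem}

There is also a consequence for rendezvous numbers. For a compact connected set $X$, the rendezvous number is the unique $r(X)$ such that every finite list of points of $X$ has average distance $r(X)$ from some point of $X$; see \cite{CMY}. Approximating an optimal measure by finite lists and using \eqref{eq:equil} below gives the known inequality $r(X)\le M(X)$. Hence $r(X)<0.6679$ for every such planar set of diameter one. For comparison, Morris and Nickolas \cite{MN} computed $r(\partial\TT)\approx0.66753$.

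\section{Difference bodies, sign codes, and equilibrium measures}

We identify the plane with $\mathbb C$, write $z\cdot z'$ for the real scalar product, and put $u(\theta)=e^{i\theta}$. The following facts are classical \cite{MMO}. Every set of diameter at most one lies in a body of constant width one, that is, a convex body $K$ whose difference body $K-K$ is the whole unit disk. Such a body has perimeter $\pi$, is an intersection of unit disks, and is a Hausdorff limit of Reuleaux polygons.

A Reuleaux polygon has an odd number $k$ of vertices. We index them modulo $k$ so that $|v_i-v_{i+1}|=1$, and call the pairs $\{v_i,v_{i+1}\}$ \emph{edges}. The rest of the boundary consists of open unit arcs $F_i$, where $F_i$ is centered at $v_i$ and joins $v_{i-1}$ to $v_{i+1}$. Their lengths satisfy
\[
 0<\alpha_i\le\pi/3,\qquad \sum_i\alpha_i=\pi.
\]
The outer normal at $z\in F_i$ is $\nu(z)=z-v_i$. We abbreviate
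\[
 s_i=\sin\alpha_i,\quad c_i=\cos\alpha_i,\quad
 \ell_i=2\sin\frac{\alpha_i}2,\quad C_i=\cos\frac{\alpha_i}2,\quad t_i=\tan\frac{\alpha_i}2.
\]
Thus $s_i=\ell_iC_i$, $C_i^2=1-\ell_i^2/4$, and
\begin{equation}\label{eq:C}
 1-0.134\,\ell_i^2\le C_i\le1-\ell_i^2/8.
\end{equation}

The \emph{sign code} $\chi(\theta)$ is $+1$ when $u(\theta)$ is the outer normal of an arc, and $-1$ otherwise. It satisfies $\chi(\theta+\pi)=-\chi(\theta)$ almost everywhere and $\int_0^\pi\chi(\theta)u(\theta)\,d\theta=0$. Conversely, any such code with finitely many switches gives a Reuleaux polygon, by integrating $\frac12(1+\chi)iu$. The closed codes with at most $N$ switches per half-turn form a compact subset of $L^1$. Since $M$ is Hausdorff continuous, it attains a maximum on the Reuleaux polygons with at most $N$ vertices.

Let $\mu$ attain $M=M(K)$, and put
\[
 U(z)=\int|z-z'|\,d\mu(z'),\qquad
 g(z)=\int_{z'\ne z}\frac{z-z'}{|z-z'|}\,d\mu(z').
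\]
Varying $\mu$ toward a point mass gives Bj\"orck's conditions \cite{Bj}:
\begin{equation}\label{eq:equil}
 U\le M\ \text{ on }K,\qquad U=M\ \text{ on }\supp\mu.
\end{equation}
The function $U$ is convex with positive Laplacian, so $\supp\mu\subset\partial K$.

We need one a priori bound. It is an averaged form of Reinhardt's perimeter inequality, in the spirit of \cite{Pil03}, and we claim no novelty for it.

\begin{lemma}[Jensen bound]\label{lem:jensen}
If $K$ has constant width one, then $M<0.6745$.
\end{lemma}

\begin{proof}
The body contains both short unit arcs joining any two of its points. A boundary arc with chord $r$ therefore has length $s\ge2\arcsin(r/2)$. Thus $r\le\psi(s):=2\sin(\frac12\min(s,\pi/3))$, and $\psi$ is concave.

Choose $\zeta:\mathbb R/\mathbb Z\to\supp\mu$ that goes once around $\partial K$ monotonically and sends Lebesgue measure to $\mu$. The arc from $\zeta(t)$ to $\zeta(t+\tau)$ has mean length $\pi\tau$. By Jensen's inequality,
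\[
 M\le2\int_0^{1/2}\psi(\pi\tau)\,d\tau=\frac13+\frac{8-4\sqrt3}{\pi}<0.6745.\qedhere
\]
\end{proof}

\section{Localization of the mass}

From now on $K$ is a Reuleaux polygon. Put
\[
 m_i=\mu(\{v_i\}),\qquad w_i=m_i/s_i.
\]

\begin{lemma}[Pointwise bounds]\label{lem:point}
Let $v,v^*,z\in K$, with $|v-v^*|=1$ and $z\ne v$. Put $r=|z-v|$, $r_*=|z-v^*|$, and
\[
 \xi=\frac{(v-z)\cdot(v-v^*)}{r}=\frac{1+r^2-r_*^2}{2r}.
\]
Then
\begin{equation}\label{eq:point}
 \xi\ge\frac{1+r-r_*}2,\qquad \xi-\frac{\xi^2}{r}\le0.275\,(r+r_*-1).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality says $(1-r_*^2)/r\ge1-r_*$, which holds because $r,r_*\le1$. Put $f=(1-r_*^2)^2$. Then $\xi-\xi^2/r=r/4-f/(4r^3)$, so for the second it suffices to show
\[
 0.1r+f/r\ge1.1(1-r_*).
\]
If $f\ge0.1$, the left side is at least $0.1+f$, and $f\ge1-1.1r_*$ because $2r_*-r_*^3<1.1$. If $f<0.1$, then $r_*>0.82$, and the left side is at least $2\sqrt{0.1}\,(1+r_*)(1-r_*)\ge1.1(1-r_*)$.
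\end{proof}

Both right sides in \eqref{eq:point} vanish at $z=v$. By \eqref{eq:equil} and Lemma~\ref{lem:jensen},
\begin{equation}\label{eq:096}
 \int0.275\,(r+r_*-1)\,d\mu(z)\le0.275\,(2M-1)<0.096.
\end{equation}

\begin{lemma}[Arcs and vertices]\label{lem:mass}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item On each $F_i$, the measure $\mu$ has density at most $0.048$ with respect to arc length. At $z\in F_i\cap\supp\mu$ we have $g(z)=A(z)\nu(z)$ with $\frac12\le A(z)\le1$.
\item If $m_i>0$, then $g(v_i)\cdot\tau\le-m_i$ for both unit tangents $\tau$ along which $\partial K$ leaves $v_i$.
\item Every vertex satisfies $m_i\le0.245\,\alpha_i+0.077$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $v^*=v_i$ and $v=v_i+u(\theta)\in F_i$. For fixed $z$, the distributional second derivative of $r$ in $\theta$ is $\xi^2/r-\xi$, plus an atom of mass $2$ at $z$ if $z\in F_i$. By \eqref{eq:point} and \eqref{eq:096}, the function $f(\theta)=U(v)$ satisfies
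\[
 f''\ge2\mu|_{F_i}-0.096\,d\theta.
\]
So $f$ is semiconvex. It has a maximum at each support point, and is therefore differentiable there with $f'=0$. Integrating over the closed interval between two support points, possibly equal, gives the density bound. Since $\mu$ has no atoms on $F_i$, we have $g=\nabla U$ there, and $f'=0$ says that $g$ is normal. Finally, at a support point,
\[
 1\ge A(v)=\int\xi\,d\mu\ge\tfrac12\bigl(1+M-U(v_i)\bigr)\ge\tfrac12.
\]

(b) The one-sided derivative of $U$ along the boundary is $g(v_i)\cdot\tau+m_i$. It is nonpositive by \eqref{eq:equil}.

(c) Assume $m_i>0$, and let $e$ be the unit bisector of the normal cone at $v_i$. The two tangents in (b) sum to $-\ell_ie$, so $m_i\le\frac12\ell_i\,g(v_i)\cdot e$. For a boundary point $z\notin F_i\cup\{v_i\}$, the angle between $v_i-z$ and $e$ is at least $\alpha_i/2$. Hence
\[
 g(v_i)\cdot e\le(1-m_i)C_i+0.048\int_{-\alpha_i/2}^{\alpha_i/2}(\cos\theta-C_i)\,d\theta
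 \le(1-m_i)C_i+0.0045.
\]
This gives $m_i\le s_i/(2+s_i)+0.0023$. Taking tangent lines at $0.6$ to two concave functions, we have
\[
 \frac{s}{2+s}\le0.0533+0.296\,s,\qquad 0.296\sin\alpha\le0.0206+0.245\,\alpha,
\]
and (c) follows.
\end{proof}

\section{The two-vertex perturbation}

In this section and the next two, $K$ is a local maximizer of $M$ among Reuleaux $k$-gons, with $k\ge5$.

Label any edge as $\{v_1,v_2\}$ and choose coordinates with
\[
 v_1-v_0=u(-\alpha_1),\qquad v_1-v_2=1,\qquad v_3-v_2=u(\alpha_2).
\]
Put $v_1(t)=v_0+u(-\alpha_1+t/s_1)$. Let $v_2(t)$ be the point near $v_2$ at distance one from both $v_1(t)$ and $v_3$, and keep the other vertices fixed. This moves three consecutive switches of the code and preserves closure. It gives a Reuleaux $k$-gon $K_t$ for small $t$ of either sign.

Dots denote derivatives at $t=0$. Differentiating the constraints twice gives
\begin{equation}\label{eq:motion}
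\begin{aligned}
 \dot v_1&=iu(-\alpha_1)/s_1,& \ddot v_1&=(v_0-v_1)/s_1^2,\\
 \dot v_2&=-iu(\alpha_2)/s_2,& \ddot v_2&=(v_3-v_2)/s_2^2+\Gamma\dot v_2.
\end{aligned}
\end{equation}
Here the edge turns with angular velocity $\beta=\cot\alpha_1+\cot\alpha_2$, and
\begin{equation}\label{eq:Gamma}
 \Gamma=\beta^2-\frac{c_1}{s_1^2}-\frac{c_2}{s_2^2}
 =\cot\alpha_1(\cot\alpha_2-t_1)+\cot\alpha_2(\cot\alpha_1-t_2).
\end{equation}
We have $\Gamma\ge0$, because $\cot\alpha_j\ge1/\sqrt3\ge t_i$.

Let $\vartheta$ denote arc length measured from $v_0$ on $F_1$ and from $v_3$ on $F_2$. Put $h=\sin\vartheta/s_i$ on $F_i$, $i=1,2$. Then
\begin{equation}\label{eq:moments}
 \int_{F_i}h\,d\vartheta=t_i,\qquad
 \int_{F_i}h^3\,d\vartheta=\frac{2+c_i}{3(1+c_i)}\,t_i\le\frac9{16}\,t_i.
\end{equation}
The normal velocity of the arcs is
\begin{equation}\label{eq:field}
 \dot z=-h\nu\ \text{ on }F_1,\qquad \dot z=h\nu\ \text{ on }F_2,\qquad
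 \dot z=0\ \text{ on the other arcs}.
\end{equation}
With these velocities, define on $\partial K$
\begin{equation}\label{eq:V}
 V(z')=g(z')\cdot\dot z'+\int_{z\ne z'}\frac{z-z'}{|z-z'|}\cdot\dot z\,d\mu(z).
\end{equation}
Also put
\[
\begin{aligned}
 X_1&=g(v_1)\cdot\dot v_1,& A_1&=g(v_1)\cdot(v_1-v_0),\\
 X_2&=-g(v_2)\cdot\dot v_2,& A_2&=g(v_2)\cdot(v_2-v_3).
\end{aligned}
\]
Relabeling by $i\mapsto3-i$ reverses all velocities and exchanges the two rows.

The tangents leaving $v_1$ are $\tau=-iu(-\alpha_1)$ and $\tau'=i$. Since $\dot v_1=-\tau/s_1$ and $v_1-v_0=-(c_1\tau+\tau')/s_1$, Lemma~\ref{lem:mass}(b) and symmetry give
\begin{equation}\label{eq:flat}
 X_i\ge w_i,\qquad A_i\ge2C_i^2w_i\qquad\text{if }m_i>0.
\end{equation}

Call a finite signed measure $\sigma$ on $\supp\mu$ \emph{admissible} if it has total mass zero and $\mu+t\sigma\ge0$ for all small $t$ of at least one sign.

\begin{proposition}[First and second variation]\label{prop:var}
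We have $\int V\,d\mu=0$ and
\begin{equation}\label{eq:first}
 m_1X_1-\int_{F_1}Ah\,d\mu=m_2X_2-\int_{F_2}Ah\,d\mu=:\lambda.
\end{equation}
Every admissible $\sigma$ satisfies
\begin{equation}\label{eq:second}
 2\int V\,d\sigma+I(\sigma)\le\Gamma(\lambda-m_1m_2)+\frac{m_1E_1}{s_1^2}+\frac{m_2E_2}{s_2^2},
\end{equation}
where $E_1,E_2$ are numbers such that, for $\{i,j\}=\{1,2\}$,
\begin{align}
 E_i&\le0.096+0.0065\,\ell_i\ell_j^2-0.275\,\ell_im_j+s_i\int_{F_j}h\,d\mu,\label{eq:Ea}\\
 E_i&\le\tfrac{25}{36}(M-m_j)-\tfrac23(A_i-c_im_j)+\tfrac53s_i\int_{F_j}h\,d\mu.\label{eq:Eb}
\end{align}
\end{proposition}

\begin{proof}
Map each arc of $K$ onto the corresponding arc of $K_t$ by a smooth change of the polar angle about its center. The initial angular velocity $\omega$ may be any smooth function with the required values at the two ends. The resulting map $z\mapsto z_t$ and its $t$-derivatives are Lipschitz on $\partial K$. Hence $|z_t-z'_t|/|z-z'|$ has bounded $t$-derivatives, and we may differentiate
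\[
 J(t)=\frac12\iint|z_t-z'_t|\,d(\mu+t\sigma)(z)\,d(\mu+t\sigma)(z')
\]
under the integral sign. For small $t$ with $\mu+t\sigma\ge0$ we have $J(t)\le M(K_t)/2\le J(0)$.

Taking $\sigma=0$ gives $\int g\cdot\dot z\,d\mu=0$. Since $g$ is normal on the arcs, this identity does not depend on $\omega$. It is \eqref{eq:first}, and it gives $\int V\,d\mu=2\int g\cdot\dot z\,d\mu=0$. For admissible $\sigma$ we also have $\int U\,d\sigma=0$, so $J'(0)=0$ and
\begin{equation}\label{eq:J2}
\begin{aligned}
 0\ge J''(0)={}&\frac12\iint_{z\ne z'}\frac{|(\dot z-\dot z')^\perp|^2}{|z-z'|}\,d\mu\,d\mu\\
 &+\int g\cdot\ddot z\,d\mu+2\int V\,d\sigma+I(\sigma).
\end{aligned}
\end{equation}
Here $\perp$ is the component perpendicular to $z-z'$, and for the moment $\dot z$ and $V$ are those of the chosen map. On $F_i$ we have $g\cdot\ddot z=A(\nu\cdot\ddot v_i-\omega^2)$.

Let $\omega$ converge, boundedly and pointwise on the open arcs, to $\cos\vartheta/s_i$ on $F_i$ for $i=1,2$ and to zero elsewhere. Then $\dot z$ converges to \eqref{eq:field}. Inequality \eqref{eq:J2} persists, by Fatou's lemma for the first term and bounded convergence for the others. By \eqref{eq:motion} and \eqref{eq:first}, the limit of the second term is
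\[
 -\Gamma\lambda+\sum_{i=1}^2\frac1{s_i^2}\Bigl(-m_iA_i+\int_{F_i}A(\cos\vartheta-\cos^2\vartheta)\,d\mu\Bigr)
 \ge-\Gamma\lambda-\sum_{i=1}^2\frac{m_iA_i}{s_i^2}.
\]

In the first term keep only the pairs that contain $v_1$ or $v_2$. The pair $\{v_1,v_2\}$ contributes $m_1m_2\beta^2$. For $z\ne v_1,v_2$, use the notation of Lemma~\ref{lem:point} with $(v,v^*)=(v_1,v_0)$. Then
\[
 s_1|(\dot v_1-\dot z)^\perp|=|\xi-\eta|,
\]
where $\eta=s_1h\cos(\theta/2)$ at $z=v_2+u(\theta)\in F_2$, and $\eta=0$ elsewhere. (On $F_1$ the velocity is parallel to $z-v_1$.) Define
\[
 E_1=\int_{z\ne v_1,v_2}\Bigl(\xi-\frac{(\xi-\eta)^2}{r}\Bigr)d\mu,
\]
and define $E_2$ symmetrically. Since $A_1=c_1m_2+\int_{z\ne v_1,v_2}\xi\,d\mu$, we obtain \eqref{eq:second} from \eqref{eq:J2} and \eqref{eq:Gamma}.

For $\kappa\ge0$, the integrand of $E_1$ is at most
\begin{equation}\label{eq:tangent}
 \kappa^2r+(1-2\kappa)\xi+2\kappa\eta.
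\end{equation}
The choice $\kappa=5/6$ gives \eqref{eq:Eb}. For \eqref{eq:Ea}, use \eqref{eq:point} outside $F_2$. On $F_2$, Ptolemy's inequality gives $r_*\ge1-\ell_1r$, so \eqref{eq:tangent} with $\kappa=1/2$ is at most
\[
 0.275\,(r+r_*-1)+\ell_1r/4+s_1h.
\]
Now apply \eqref{eq:096}, noting that the omitted point $v_2$ contributes $0.275\,\ell_1m_2$ to it. Finally, $\frac14\int_{F_2}r\,d\mu\le0.048(1-C_2)\le0.0065\,\ell_2^2$ by \eqref{eq:C}.
\end{proof}

We shall use Ptolemy's inequality again in the form
\begin{equation}\label{eq:ptolemy}
 |z-z'|\ge1-|z-v_1|\,|z'-v_2|\qquad(z\in\overline{F_2},\ z'\in\overline{F_1}).
\end{equation}

\section{Every vertex carries mass}

\begin{proposition}[Positivity]\label{prop:pos}
All the masses $m_i$ are positive.
\end{proposition}

\begin{proof}
Suppose $m_1>0=m_2$. Then $\lambda\le0$ by \eqref{eq:first}, and \eqref{eq:flat} gives
\[
 m_1^2\le\int_{F_1}\sin\vartheta\,d\mu
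 \le0.024\sup\{|z-v_0|^2:z\in F_1\cap\supp\mu\}.
\]
So there is a point $z_0\in F_1\cap\supp\mu$ such that, with $\rho=|z_0-v_0|$,
\begin{equation}\label{eq:light}
 m_1\le0.16\,\rho\le0.16\,\alpha_1.
\end{equation}

We claim that $m_0=0$. Otherwise every real multiple of $\delta_{z_0}-\delta_{v_0}$ is admissible. By \eqref{eq:Ea} and \eqref{eq:moments}, $E_1<0.127$. Optimizing the multiple in \eqref{eq:second} gives
\begin{equation}\label{eq:upperV}
 s_1|V(v_0)-V(z_0)|\le\sqrt{2\rho\cdot0.127\,m_1}<0.202\,\rho.
\end{equation}

Now compute $s_1(V(v_0)-V(z_0))$ from \eqref{eq:V}. The velocities of $z_0$ and $v_1$ contribute
\[
 (A(z_0)-m_1)\sin\vartheta(z_0)\ge0.34\cdot\tfrac{\sqrt3}2\,\rho>0.294\,\rho.
\]
The integral over $F_1$ contributes $\frac12s_1\int_{F_1}h\,(|z-z_0|-|z-v_0|)\,d\mu$, which is at least $-0.024\,s_1t_1\rho\ge-0.012\,\rho$. For $z\in F_2$, \eqref{eq:ptolemy} shows that $|z-v_0|$ and $|z-z_0|$ are both at least
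\[
 1-|z-v_1|/\ell_2\ge C_2\vartheta/\ell_2\ge\tfrac34h.
\]
The unit vectors from $v_0$ and $z_0$ toward $z$ therefore differ by at most $4\rho/(3h)$. So $F_2$ contributes at least $-\frac43s_1\rho\,\mu(F_2)>-0.059\,\rho$. The total exceeds $0.223\,\rho$, contrary to \eqref{eq:upperV}. This proves the claim.

The claim holds at every edge and in both orientations. Thus, if some mass vanishes, no two consecutive masses are positive, and \eqref{eq:light} applies to every positive one. But then $\mu(K)\le0.16\pi+0.048\pi<1$.
\end{proof}

\section{Good edges and the mass count}

Given an edge, label it $\{v_1,v_2\}$ so that $\alpha_1\le\alpha_2$, and put
\begin{gather*}
 x=\ell_1,\qquad y=\ell_2,\qquad p=xy,\qquad d=|v_0-v_3|,\qquad \gamma=(1-d)/p,\\
 P_1=\cos(\alpha_1+\alpha_2/2),\qquad P_2=\cos(\alpha_2+\alpha_1/2).
\end{gather*}
Call the edge \emph{good} if $x\le d$, and \emph{bad} otherwise.

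\begin{lemma}[Geometry of edges]\label{lem:geom}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A good edge satisfies $\gamma\ge\sqrt3/2+x/8$, $P_1\ge1/2$, and
\begin{equation}\label{eq:region}
 0<x\le y\le1,\qquad x(1+0.93y)\le1.
\end{equation}
In particular, $x<0.631$ and $p<0.519$.
\item Any two bad edges have a common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v_3-v_0=u(\alpha_2)-1+u(-\alpha_1)$,
\begin{equation}\label{eq:d}
 d^2=1-2p\cos\frac{\alpha_1+\alpha_2}2=1+x^2-2x\sin(\alpha_2+\alpha_1/2).
\end{equation}
So $d$ is a symmetric function on $[0,\pi/3]^2$, nonincreasing in each angle. The edge is good exactly when
\begin{equation}\label{eq:good}
 4\sin(\alpha_1/2)\sin(\alpha_2+\alpha_1/2)\le1.
\end{equation}
This holds whenever $\alpha_1\le\pi/6$.

(a) From \eqref{eq:d},
\[
 1-\gamma=\frac{2-2\cos((\alpha_2-\alpha_1)/2)}{d+1-p},
\]
which increases with $\alpha_2\ge\alpha_1$. At $\alpha_2=\pi/3$ we have $d=C_1-\sqrt3x/2$, so the bound on $\gamma$ follows from \eqref{eq:C}. If $x\ge0.512$, then $\gamma\ge0.93$, and $x\le d=1-\gamma p$ gives \eqref{eq:region}. For smaller $x$, \eqref{eq:region} is immediate.

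If $P_1<1/2$, then $\alpha_2>2\pi/3-2\alpha_1$ and $\pi/6<\alpha_1<2\pi/9$. The left side of \eqref{eq:good} then exceeds $4\sin(\alpha_1/2)\sin(2\pi/3-3\alpha_1/2)$. This function is log-concave and is at least one at $\pi/6$ and at $2\pi/9$, a contradiction.

(b) Suppose two bad edges are disjoint. Label one of them $\{v_1,v_2\}$ so that $x$ is the least of the four chords $\ell_i$ belonging to their vertices. Then $d<x$ and $\alpha_1,\alpha_2>\pi/6$.

Let $B$ be the part of $\partial K$ from $v_3$ to $v_0$ formed by the closures of $F_4,F_6,\ldots,F_{k-1}$. It lies in the unit disks about $v_1$ and $v_2$, and the line $v_0v_3$ separates it from these two points. So it lies in the convex hull of the two arcs
\[
 \{v_1-u(-\theta):\alpha_1\le\theta\le\pi/3\},\qquad
 \{v_2+u(\theta):\alpha_2\le\theta\le\pi/3\}.
\]
Points on different arcs are at distance at most $d$, by the monotonicity of \eqref{eq:d}. Points on the same arc are at distance less than $2\sin(\pi/12)<x$. Hence $B$ has diameter less than $x$. But the other edge contains a vertex $v_i$ with $i\in\{4,6,\ldots,k-1\}$, and $\ell_i\ge x$ is the length of a chord of $B$.
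\end{proof}

\begin{proposition}[Mass of a good edge]\label{prop:pair}
Every good edge satisfies
\[
 m_1+m_2\le0.245\,(\alpha_1+\alpha_2).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:pos}, the following measure is admissible:
\begin{gather*}
 \sigma=a(\delta_{v_1}-\delta_{v_3})+b(\delta_{v_0}-\delta_{v_2})+j(\mu-\delta_{v_3}),\\
 a=\frac{w_1}{2y},\qquad b=\frac{2w_2}{3x},\qquad j=\frac{3yw_2}4.
\end{gather*}
Since $U=M$ at the four vertices,
\begin{equation}\label{eq:Isigma}
 I(\sigma)=-2a^2y-2b^2x+2ab\gamma p-2j(ay-b\gamma p)-Mj^2.
\end{equation}

\emph{The linear term.} For $z$ on an arc put $\xi_i(z)=\nu(z)\cdot(z-v_i)/|z-v_i|\ge0$. From \eqref{eq:V},
\begin{align*}
 V(v_1)&=X_1-m_2-\int_{F_1}h\,d\mu+\frac12\int_{F_2}h\,|z-v_1|\,d\mu,\\
 V(v_3)&=-P_1w_1-\int_{F_1}h\,\xi_3\,d\mu+\frac12\int_{F_2}h\,|z-v_3|\,d\mu.
\end{align*}
The substitution $i\mapsto3-i$ in the right sides gives $-V(v_2)$ and $-V(v_0)$. Using $\int V\,d\mu=0$ and dropping nonnegative terms, we get
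\begin{equation}\label{eq:Vsigma}
\begin{aligned}
 2\int V\,d\sigma\ge{}&2a(X_1-m_2)+2b(X_2-m_1)+2(a+j)P_1w_1+2bP_2w_2\\
 &-\int_{F_1}h\,\bigl(b|z-v_0|+2a(1-\xi_3)\bigr)\,d\mu\\
 &-\int_{F_2}h\,\bigl((a+j)|z-v_3|+2b(1-\xi_0)\bigr)\,d\mu.
\end{aligned}
\end{equation}
On $F_1$ we have $|z-v_0|\le xh$. The first inequality of \eqref{eq:point}, with \eqref{eq:ptolemy}, gives $1-\xi_3\le y(1+x)/2$, so $2a(1-\xi_3)\le0.82\,w_1$. On $F_2$ we have $|z-v_3|\le yh$. With $r=|z-v_0|$,
\[
 \xi_0=\frac{1+r^2-x^2}{2r}\ge\sqrt{1-x^2},
\]
so $2b(1-\xi_0)\le0.475\,w_2$.

\emph{The right side of \eqref{eq:second}.} Averaging the two expressions in \eqref{eq:first} gives
\[
 \lambda-m_1m_2\le\frac12m_1(X_1-m_2)+\frac12m_2(X_2-m_1)-\frac14\int_{F_1\cup F_2}h\,d\mu.
\]
Since $p<0.519$, the first two terms of \eqref{eq:Ea} sum to less than $0.1$. Thus
\[
 E_2\le0.1-0.275\,ym_1+s_2\int_{F_1}h\,d\mu.
\]
For $E_1$, combine \eqref{eq:Ea} and \eqref{eq:Eb} with weights $3/4$ and $1/4$. The coefficient of $-m_2$ is $0.20625\,x+1/144+x^2/12\ge x/4$. By \eqref{eq:flat},
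\[
 E_1\le0.1922-\frac13C_1^2w_1-\frac14xm_2+\frac76s_1\int_{F_2}h\,d\mu.
\]
Note also that $w_1(0.1922-C_1^2w_1/3)\le0.0278/C_1^2$.

\emph{The arc terms.} Move all the integrals over arcs to the right side of \eqref{eq:second}. Their sum is at most $\sum_{i=1}^2\int_{F_i}h\,(L_i(h)-\Gamma/4)\,d\mu$, where
\begin{align*}
 L_1(h)&=0.82\,w_1+w_2+\tfrac23w_2h,\\
 L_2(h)&=\tfrac76w_1+0.475\,w_2+\bigl(\tfrac12w_1+\tfrac34w_2\bigr)h.
\end{align*}
Put $R=p\Gamma$. Lemma~\ref{lem:R} in the appendix gives $0.6\le R\le2/C_i$. Use $L-\Gamma/4\le L^2/\Gamma$, then the density bound, then Minkowski's inequality with \eqref{eq:moments}. This shows that $p$ times the sum of the arc terms is at most
\begin{equation}\label{eq:N}
 N:=0.08\,p^2\bigl(t_1L_1(3/4)^2+t_2L_2(3/4)^2\bigr).
\end{equation}

\emph{The vertex terms.} Multiply \eqref{eq:second} by $p$ and insert the estimates above. Collected on the left, the terms containing $X_1$ and $X_2$ are
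\[
 xw_1\bigl(1-\tfrac12C_1R\bigr)(X_1-m_2)+yw_2\bigl(\tfrac43-\tfrac12C_2R\bigr)(X_2-m_1).
\]
Both coefficients are nonnegative, so by \eqref{eq:flat} we may replace $X_i$ by $w_i$. The terms $2jP_1w_1$ in \eqref{eq:Vsigma} and $-2jay$ in \eqref{eq:Isigma} have a nonnegative sum, because $P_1\ge1/2$, and we drop them. Substituting $m_1=xC_1w_1$ and $m_2=yC_2w_2$ leaves
\begin{equation}\label{eq:quad}
 xf_1w_1^2+yf_2w_2^2-pf_3w_1w_2-N\le\frac{0.0278\,y}{C_1^3}+\frac{0.1\,xw_2}{C_2},
\end{equation}
where, with $Z_i=P_i-C_iR/2$,
\begin{equation}\label{eq:f}
\begin{aligned}
 f_1&=\tfrac12+Z_1,\qquad
 f_2=\tfrac49+\tfrac13P_2+Z_2+py\bigl(\gamma-\tfrac9{16}M\bigr),\\
 f_3&=C_2+\tfrac43C_1-C_1C_2R-\tfrac23\gamma-\frac{yC_2}{4C_1}-\frac{0.275\,xC_1}{C_2}.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:form} in the appendix, the left side of \eqref{eq:quad} is at least $0.32\,xw_1^2+0.66\,yC_2^2w_2^2$.

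\emph{The bound on the masses.} Add five times the resulting inequality to
\begin{align*}
 m_1&\le1.6\,xw_1^2+\frac{xC_1^2}{6.4},\\
 m_2+\frac{xw_2}{2C_2}&\le3.3\,yC_2^2w_2^2+\frac1{13.2\,y}\Bigl(y+\frac{x}{2C_2^2}\Bigr)^2,
\end{align*}
both of which are instances of the arithmetic--geometric mean inequality. By convexity, $C_1^{-3}\le1+0.43x^2$, $C_2^{-2}\le1+y^2/3$, and $C_2^{-4}\le1+7y^2/9$. Together with $x^2/y\le x$, these give
\begin{align*}
 m_1+m_2&\le\frac{xC_1^2}{6.4}+\frac1{13.2\,y}\Bigl(y+\frac{x}{2C_2^2}\Bigr)^2+\frac{0.139\,y}{C_1^3}\\
 &\le0.251\,x+0.215\,y+0.026\,xy^2+0.075\,x^2y-0.039\,x^3.
\end{align*}
Finally, $\alpha_i\ge\ell_i+\ell_i^3/24$ and $0.075\,x^2y-0.049\,x^3\le0.029\,xy^2$. Therefore
\begin{align*}
 m_1+m_2-0.245(\alpha_1+\alpha_2)&\le0.006\,x-0.03\,y+0.055\,xy^2-0.01\,y^3\\
 &\le y\,(0.045\,p-0.024)<0.\qedhere
\end{align*}
\end{proof}

\section{Proofs of the main theorems}

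\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose $K$ is a local maximizer with $k\ge5$. Its edges form a $k$-cycle, so by Lemma~\ref{lem:geom}(b) some vertex belongs to all bad edges. Delete that vertex. What remains is a path with an even number of vertices and only good edges, so its vertices split into good edges. Apply Proposition~\ref{prop:pair} to these, Lemma~\ref{lem:mass}(c) to the deleted vertex, and Lemma~\ref{lem:mass}(a) to the arcs. We obtain
\[
 1=\mu(K)\le0.245\,\pi+0.077+0.048\,\pi<0.998,
\]
a contradiction.

It follows that for every $N\ge3$ the maximum of $M$ over Reuleaux polygons with at most $N$ vertices is attained only by $\TT$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We have just seen that $M\le M_*$ on all Reuleaux polygons. By continuity the bound extends to all bodies of constant width one, and by inclusion to all compact sets of diameter at most one.

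Let $\mu_0$ and $\mu_1$ be the uniform probability measures on the vertices and on the arc midpoints of $\TT$. The potential of $\mu_0$ along an arc is
\[
 U_0(\theta)=\frac13\Bigl(1+2\sin\frac\theta2+2\sin\frac{\pi/3-\theta}2\Bigr)\ge\frac23,
 \qquad0\le\theta\le\frac\pi3.
\]
The midpoints are $\sqrt3-1$ apart. Testing with $0.94\mu_0+0.06\mu_1$ gives
\[
 M_*\ge0.94^2\cdot\tfrac23+2\cdot0.94\cdot0.06\,U_0(\pi/6)+0.06^2\cdot\tfrac23(\sqrt3-1)>0.6673.
\]
Now let $\mu$ be optimal on $\TT$. By Lemma~\ref{lem:mass}, the vertices carry more than $0.84$ in total and less than $0.34$ each, so all three lie in the support. Hence $M_*=\int U\,d\mu_0=\int U_0\,d\mu$, and
\[
 M_*\le\frac23+0.048\cdot3\int_0^{\pi/3}\Bigl(U_0-\frac23\Bigr)d\theta
 =\frac23+0.048\Bigl(8-4\sqrt3-\frac\pi3\Bigr)<0.6679.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The upper bound is Theorem~\ref{thm:energy} applied to an empirical measure. For the lower bound, let $\mu$ be optimal on $\TT$ and take $\zeta$ as in Lemma~\ref{lem:jensen}. Let $\mu_n$ be the empirical measure of the points $\zeta(i/n)$, $1\le i\le n$, and put $\sigma=\mu_n-\mu$. By \eqref{eq:equil}, $I(\mu_n)=M_*+I(\sigma)$.

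By Crofton's formula, the lines separating $z$ from $z'$ have measure $2|z-z'|$. Since $\sigma$ has total mass zero, it follows that
\[
 I(\sigma)=-\int\sigma(H_L)^2\,dL,
\]
where $H_L$ is either half-plane bounded by the line $L$. The set $\zeta^{-1}(H_L)$ is an interval of $\mathbb R/\mathbb Z$, so $|\sigma(H_L)|\le1/n$. Only lines meeting $\TT$ contribute, and they have measure $\pi$. Thus $I(\mu_n)\ge M_*-\pi/n^2$, and $S_n\ge n^2I(\mu_n)/2$ completes the proof.
\end{proof}

\section{Conclusion}

The Reuleaux triangle maximizes the distance energy at given diameter, and this determines $S_n$ to within $\pi/2$ for all $n$. A single perturbation of the sign code, combined with a transfer of mass, handles all Reuleaux polygons at once. We have not found a closed form for $M_*$ or the exact value of $S_n$, and we have proved uniqueness of the optimal body only among Reuleaux polygons.

\appendix

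\section{Detailed estimates for a good edge}\label{app}

We keep the notation of Proposition~\ref{prop:pair} and put $\Sigma=x^2+y^2$ and $\Theta=t_1^2+t_2^2$. Besides $x<0.631$ and $p<0.519$, condition \eqref{eq:region} implies
\begin{equation}\label{eq:aux}
\begin{gathered}
 \Sigma\le1.27,\qquad 0.11y+0.029x\le0.1251,\\
 0.149y+0.104x\le0.203,\qquad p+x^2\le0.8.
\end{gathered}
\end{equation}
For the first three, replace $x$ by $1/(1+0.93y)$ and use convexity on $0\le y\le1$. The last is clear for $x\le0.52$. For $0.52\le x\le0.631$, use $p\le(1-x)/0.93$ and convexity in $x$.

\begin{lemma}\label{lem:R}
We have $0.6\le R\le2/C_i$ for $i=1,2$, and
\begin{equation}\label{eq:Rlow}
 C_1C_2R\ge2-\Sigma+p^2/2-p(1-\Sigma/4).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Gamma}, $\Gamma=2\cot\alpha_1\cot\alpha_2-1+\Theta/2$, so
\begin{equation}\label{eq:Rexact}
 R=\frac{2c_1c_2}{C_1C_2}-p\Bigl(1-\frac\Theta2\Bigr).
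\end{equation}
This gives the upper bound. Next, $2c_1c_2=2-\Sigma+p^2/2$ and $C_1C_2\le1-\Sigma/8$. Since $x\le y$ and $C_1\ge C_2$,
\[
 4C_1C_2\Theta=x^2C_2/C_1+y^2C_1/C_2\ge\Sigma.
\]
These facts give \eqref{eq:Rlow}. For fixed $\Sigma\le1.27$, its right side decreases in $p\le0.519$. It is therefore at least $1.6156-0.8703\,\Sigma\ge0.6(1-\Sigma/8)\ge0.6\,C_1C_2$.
\end{proof}

\begin{lemma}\label{lem:form}
For $w_1,w_2\ge0$,
\[
 xf_1w_1^2+yf_2w_2^2-pf_3w_1w_2-N\ge0.32\,xw_1^2+0.66\,yC_2^2w_2^2.
\]
\end{lemma}

\begin{proof}
We have $t_1\le0.527x$, $t_2\le y/\sqrt3$, $L_1(3/4)=0.82w_1+1.5w_2$, and $L_2(3/4)\le1.542w_1+1.04w_2$. Expanding \eqref{eq:N} and using \eqref{eq:aux},
\begin{align*}
 N&\le p^2\bigl[(0.11y+0.029x)w_1^2+(0.149y+0.104x)w_1w_2\\
 &\qquad\qquad+(0.05y+0.095x)w_2^2\bigr]\\
 &\le0.065y\cdot xw_1^2+0.203p\cdot pw_1w_2+(0.05p^2+0.095px^2)\cdot yw_2^2.
\end{align*}
Also $0.77y\cdot pw_1w_2\le0.28y\cdot xw_1^2+0.53py\cdot yw_2^2$. It therefore suffices to prove
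\begin{align}
 f_3+0.203p&\le0.77y,\label{eq:goal3}\\
 f_1-0.345y&\ge0.32,\label{eq:goal1}\\
 f_2-0.05p^2-0.095px^2-0.53py&\ge0.66\,C_2^2.\label{eq:goal2}
\end{align}

\emph{Proof of \eqref{eq:goal3}.} The last two quantities subtracted in $f_3$ have sum at least $2\sqrt{0.06875p}\ge0.727p$. Moreover $\frac23\gamma\ge0.57735+p/12$. By \eqref{eq:C} and \eqref{eq:Rlow}, $f_3+0.203p-0.77y$ is at most
\[
 \Psi(x,y)=-0.244-0.77y+\tfrac78y^2+\tfrac56x^2-\tfrac12p^2+p\,(0.393-\Sigma/4).
\]
On $[0,0.631]\times[0,1]$,
\begin{align*}
 \Psi_x&=x\bigl(\tfrac53-y^2-\tfrac34p\bigr)+y\bigl(0.393-\tfrac14y^2\bigr)\ge0,\\
 \Psi_{yy}&=\tfrac74-x^2-\tfrac32p>0.
\end{align*}
By \eqref{eq:region}, either $x\le0.54$, or $x<0.631$ and $0.54<y<0.916$. So it is enough to check four values:
\begin{align*}
 \Psi(0.54,0)&=-0.001,& \Psi(0.54,1)&<-0.003,\\
 \Psi(0.631,0.54)&<-0.05,& \Psi(0.631,0.916)&<-0.001.
\end{align*}

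\emph{Proof of \eqref{eq:goal1}.} We have $P_1=c_1C_2-pC_1/2$ and $P_2=c_2C_1-pC_2/2$. With \eqref{eq:Rexact}, these give
\begin{equation}\label{eq:Z}
 Z_1=\frac{c_1y^2}{4C_2}-\frac{pC_1\Theta}4,\qquad
 Z_2=\frac{c_2x^2}{4C_1}-\frac{pC_2\Theta}4.
\end{equation}
Put $q=1/C_2\in[1,2/\sqrt3]$. Since $\Theta\le q^2\Sigma/4$ and $p\Sigma/y^2\le p+x^2\le0.8$,
\[
 Z_1\ge\tfrac14y^2\,q\,(c_1-0.2q).
\]
Here $c_1>0.8$, and the right side increases with $q$. Thus $Z_1\ge0.15y^2$. If $y\ge0.8$, then $x<0.574$, $c_1>0.835$, and $q>1.09$, so $Z_1\ge0.166y^2$. Inequality \eqref{eq:goal1} says that $Z_1-0.345y+0.18\ge0$. For $y\le0.8$ it follows from
\[
 0.15y^2-0.345y+0.18=0.15(0.8-y)(1.5-y).
\]
For $y\ge0.8$ it follows from $0.345^2<4\cdot0.166\cdot0.18$.

\emph{Proof of \eqref{eq:goal2}.} By \eqref{eq:Z}, $Z_2\ge c_2x^2/4-0.0722\,p\Sigma$. Using \eqref{eq:C},
\[
 \tfrac13P_2+Z_2\ge\bigl(1-\tfrac12y^2\bigr)\bigl(\tfrac13+0.205x^2\bigr)
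 -\tfrac16p\bigl(1-\tfrac18y^2\bigr)-0.0722\,p\Sigma.
\]
Also $\gamma-\frac9{16}M\ge0.4866+x/8$. The left side of \eqref{eq:goal2} minus its right side is therefore at least
\begin{multline*}
 \bigl(\tfrac79-0.66\bigr)-\tfrac1{600}y^2+(0.205-0.1672p)x^2-0.0275p^2\\
 -p\bigl(\tfrac16+0.0514y^2+0.0434y\bigr).
\end{multline*}
Since $y\le1$ and $x\ge p$, this is at least $0.116-0.262p+0.177p^2-0.168p^3$. That cubic is decreasing, and its value at $p=0.52$ exceeds $0.003$.
\end{proof}

\end{document}
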